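# Normal tail comparison with a logarithmic shift and the third-order coding rate of channels with feedback

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $W$ be a discrete memoryless channel with capacity $C$ and dispersion $V$. Let $M_{\rm fb}(n,\varepsilon)$ be the largest number of messages that can be sent in $n$ uses of $W$, with noiseless feedback and average error probability at most $\varepsilon$. Suppose that $W$ is nonsingular and that its capacity-achieving input law is unique and nondegenerate. Then, from a tail comparison inequality for log-likelihood ratios, the expansion
$$\ln M_{\rm fb}(n,\varepsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+\kappa\ln n+o(\ln n)\quad\forall\varepsilon\in(0,1)$$
is derived, with $\kappa$ in closed form. Without feedback the coefficient of $\ln n$ is $\frac12$. It turns out that $\kappa>\frac12$ unless the information density has the same variance for all optimal input letters.

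## 1. Introduction

Consider first a channel $W(y|x)$ used without feedback. Its alphabets $\mathcal X$ and $\mathcal Y$ are finite, and every output letter is reachable. Let $C$ be the capacity in nats and $Q$ the capacity-achieving output law, and put
$$\imath(x,y):=\ln\frac{W(y|x)}{Q(y)}.$$
Write $\mathsf E_x$ for the expectation when $X=x$ and $Y\sim W(\cdot|x)$. Then $\mathsf E_x\imath\le C$ for all $x$. Let $\mathcal X_*$ be the set where equality holds. We assume throughout that

**(A)** the capacity-achieving input law $P$ is unique, and its support is all of $\mathcal X_*$;

**(B)** $W$ is nonsingular: when $X\sim P$, the r.v. $\imath(X,Y)$ is not a.s. a function of $Y$.

Let $V_x:=\mathsf{Var}_x\,\imath$ and $V:=\sigma^2:=\sum_xP(x)V_x$; by (B), $V>0$. Let $\Phi$ and $\varphi$ be the distribution function and density of $Z\sim N(0,1)$.

The first two terms of the following expansion are due to Strassen [15]. The third is due to Polyanskiy [11] (lower bound) and Tomamichel and Tan [16] (upper bound).

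**Theorem 1.1.** *For $\varepsilon\in(0,1)$, the largest size $M(n,\varepsilon)$ of a code of length $n$ with average error probability at most $\varepsilon$ satisfies*
$$\ln M(n,\varepsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+\tfrac12\ln n+O(1).\tag{1.1}$$

With feedback, each input may depend on the earlier outputs as well as on the message. Which terms of (1.1) survive? Shannon [14] showed that the first one does. Altuğ and Wagner [1] found that the second can change when $P$ is not unique. Wagner, Shende and Altuğ [17] determined when it does, and under (A) and (B) their result gives
$$\ln M_{\rm fb}(n,\varepsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+o(\sqrt n).\tag{1.2}$$
Under symmetry assumptions, which make $V_x$ constant on $\mathcal X_*$, the third term survives too; see Polyanskiy, Poor and Verdú [13] and Altuğ and Wagner [2]. For nonconstant $V_x$, we know of no estimate of the remainder better than that in (1.2).

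The difficulty is probabilistic. The sums of $\imath(X_t,Y_t)-C$ form a supermartingale whose conditional variances are chosen by the encoder. Its tail has to be located to within $o(\ln n)$, while its spread is of order $\sqrt n$.

Our approach resembles that of Pinelis [10]; see also Bentkus [5]. There, tails of supermartingales are bounded through non-exponential moment functions. At each step the moment function is majorized by a combination of "restriction functions", whose means are controlled whatever the law of the step, and the one-step inequalities are telescoped. Lattice effects are removed by adding an independent uniform r.v., a device that we borrow for the lower bound. The bounds of [10] contain constant factors such as $e^2/2$, which we cannot afford, and our moment and restriction functions are different.

In this paper we find the third term of $\ln M_{\rm fb}(n,\varepsilon)$ for all channels satisfying (A) and (B). All proofs are in Section 3.

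## 2. Tail comparison and the third-order term

Let $J:=(\imath-C)/\sigma$. Let $\mathcal H$ be the space of functions on $\mathcal Y$ with $Q$-mean zero, with the inner product of $L^2(Q)$. Put $w_x:=W(\cdot|x)/Q-1$, so that $\mathsf E_xf(Y)=\langle w_x,f\rangle$ for $f\in\mathcal H$. Let $\mathcal U:=\operatorname{span}\{w_x\colon x\in\mathcal X_*\}$.

The rows $W(\cdot|x)$, $x\in\mathcal X_*$, are linearly independent, because a linear relation would allow one to perturb $P$, contrary to (A). Hence there is a unique $a\in\mathcal U$ with
$$\mathsf E_xa(Y)=\frac{V-V_x}{2\sigma}\quad\forall x\in\mathcal X_*.$$
Let $\rho(y):=\mathsf E(J\,|\,Y=y)$ when $X\sim P$, and let $\rho_\perp$ be the component of $\rho\in\mathcal H$ orthogonal to $\mathcal U$. Put
$$\alpha:=\|a\|,\qquad r:=\|\rho_\perp\|^2 .$$
By (B), $r\le\|\rho\|^2<1$. Define
$$\kappa:=\begin{cases}\frac12\big(\alpha+\sqrt{1-r}\,\big)^2&\text{if }\alpha\sqrt{1-r}\ge r,\\[3pt] \frac12+\dfrac{\alpha^2}{2r}&\text{if }\alpha\sqrt{1-r}<r.\end{cases}\tag{2.1}$$

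A *strategy* is any rule, possibly randomized, for choosing $X_t$ given the past. For a law $R$ on $\mathcal Y^n$, let
$$I_n(R):=\ln\frac{\prod_{t\le n}W(Y_t|X_t)}{R(Y_1,\dots,Y_n)}-nC .$$

**Theorem 2.1.** *For every $c>\kappa-\frac12$ there exist a constant $K$ and laws $R_n$ on $\mathcal Y^n$ such that, for all $n$ and all strategies,*
$$\mathsf P\big(I_n(R_n)>t\big)\le\mathsf P\big(\sigma\sqrt n\,Z>t-c\ln n\big)+\frac K{\sqrt n}\quad\forall t\in\mathbb R.\tag{2.2}$$

Here is the idea. The encoder can change the variance of $J$. However, the three functions
$$J,\qquad \tfrac\sigma2(1-J^2)-a(Y),\qquad\rho_\perp(Y)\tag{2.3}$$
have mean zero for every $x\in\mathcal X_*$, and these are our restriction functions. The law $R_n$ predicts each output from a running linear statistic of the earlier ones. The moment function is $\Phi$ of the standardized log-likelihood ratio plus a small, nearly quadratic correction. The correction is chosen so that the two leading orders of the one-step increment are combinations of the functions (2.3). With $m$ steps to go, the next order costs a shift of $c/m$, and these shifts add up to $c\ln n$.

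The main result shows that the threshold $\kappa-\frac12$ in Theorem 2.1 cannot be lowered.

**Theorem 2.2.** *For every $\varepsilon\in(0,1)$,*
$$\ln M_{\rm fb}(n,\varepsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+\kappa\ln n+o(\ln n).$$

**Corollary 2.3.** *One has $M_{\rm fb}(n,\varepsilon)/M(n,\varepsilon)=n^{\kappa-1/2+o(1)}$. The exponent $\kappa-\frac12$ is positive iff $V_x$ is not constant on $\mathcal X_*$.*

**Remark 2.4.** Lowering the variance when ahead and raising it when behind is the timid/bold coding of [17]. There the encoder switches between capacity-achieving laws at no cost. Under (A), every departure from $P$ has a cost, and our code hides part of the departure from the outputs. The hidden linear control and the quadratic correction are modeled on the insider-trading equilibria of Kyle [7] and Back and Pedersen [4]. Without feedback, perturbing $P$ affects only the bounded term in (1.1); see Moulin [8].

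**Remark 2.5.** We do not treat channels violating (A) or (B), and we do not determine the true order of the remainder in Theorem 2.2.

### 2.1. How to compute the coefficient $\kappa$

**Proposition 2.6.** *For $x,x'\in\mathcal X_*$ let*
$$B_{xx'}:=\sum_y\frac{W(y|x)W(y|x')}{Q(y)},\qquad \bar v_x:=V_x-V,\qquad\bar\rho_x:=\mathsf E_x\rho(Y).$$
*Then*
$$\alpha^2=\frac{\bar v^{\mathsf T}B^{-1}\bar v}{4V},\qquad r=\|\rho\|^2-\bar\rho^{\mathsf T}B^{-1}\bar\rho .$$
*If $|\mathcal X_*|=|\mathcal Y|$, then $r=0$ and $\kappa=\frac12(1+\alpha)^2$.*

For example, take the Z-channel with $W(0|0)=1$ and $W(0|1)=W(1|1)=\frac12$. Then $P(1)=\frac25$, $Q(1)=\frac15$, $V_0=0$ and $V_1=\ln^22$. Hence $\alpha=\sqrt{2/5}\,\ln2$ and $\kappa=1.034\ldots$, so feedback more than doubles the logarithmic term.

## 3. Proofs

Write $\mathsf E_P:=\sum_xP(x)\mathsf E_x$. For parameters $\lambda>0$ and $s\in\mathbb R$, put
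$$h:=a-\rho_\perp,\qquad k:=\lambda a+s\rho_\perp,\qquad\chi:=\tfrac12+\langle k,h\rangle,$$
$$\vartheta:=\mathsf E_P(J-k(Y))^2=1-2\langle k,\rho\rangle+\|k\|^2,\qquad \mu:=\frac{\alpha^2-r}2+\langle a,\rho\rangle+\frac\sigma6\,\mathsf E_PJ^3,$$
$$D:=\frac{\alpha^2-r}2+\frac{1-2sr}{2\lambda},\qquad c_0:=D+\frac{\|k\|^2}{2\lambda}.$$
Note that $\|k\|^2=\lambda^2\alpha^2+s^2r$, and that $\vartheta>0$ by (B).

**Lemma 3.1.** (i) *The infimum of $c_0$ over the parameters with $D>0$ is at most $\kappa-\frac12$.*

(ii) *If $\alpha>0$, the supremum of $c_0-(1-s)D$ over the parameters with $\|k\|^2=s\in(0,1)$ is at least $\kappa-\frac12$.*

*Proof.* (i) If $\alpha=r=0$, let $\lambda\to\infty$. Otherwise, in the first case of (2.1) take $s=1$ and $\lambda=\sqrt{1-r}/\alpha$. Then $c_0=\kappa-\frac12$ and
$$2D\sqrt{1-r}=(\alpha\sqrt{1-r}-r)(\alpha+\sqrt{1-r})\ge0 .$$
In the second case take $s=s_*:=\alpha^2/(r(\alpha^2+r))<1$ and $\lambda=1/(\alpha^2+r)$. Then $D=0$ and $c_0=\kappa-\frac12$. Whenever $D=0$ here, $r$ is positive, so a slight decrease of $s$ makes $D>0$.

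(ii) For $\lambda=\sqrt{s(1-rs)}/\alpha$ one has $\|k\|^2=s$ and
$$c_0-(1-s)D=\alpha\sqrt{s(1-rs)}+\tfrac12(\alpha^2-r)s .$$
Let $s\uparrow1$ in the first case, and take $s=s_*$ in the second. □

Time will be counted by the number $m$ of remaining channel uses. For a state $(T,\xi)\in\mathbb R^2$ at time $m$, put
$$\tau:=m^{-1/2},\qquad z:=\tau T/\sigma,\qquad d:=z-\xi,\qquad L:=1+|z|+|\xi| .$$
Given $b\in\mathcal H$ and a constant $c$, a channel use $(x,y)$ takes the state to
$$\begin{aligned}T'&=T+\sigma J(x,y)-\ln\big(1+\tau\xi h(y)+\tau^2b(y)\big)-c\tau^2,\\ \xi'&=\xi+\tau k(y)-\tau^2\chi\xi .\end{aligned}\tag{3.1}$$
Primes refer to time $m-1$. Given functions $H=H_m(z,\xi)$, let
$$\hat z:=z+\tau H_m(z,\xi)/\sigma,\qquad\dot H:=m(H_{m-1}-H_m).$$
Our moment function is $\Phi(\hat z)$.

**Lemma 3.2.** *Consider the range $L=O(m^{2/5})$. Suppose that $b$, $H$, $\dot H$ are $O(L^2)$, and that the partial derivatives of $H$ and $\dot H$ of orders $1,2,3$ are $O(L)$. Then, for large $m$,*
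$$\begin{aligned}\frac{\sigma m^{3/2}}{\varphi(\hat z)}\big(\Phi(\hat z')-\Phi(\hat z)\big)={}&\sigma mJ+\sqrt m\Big[H_zJ+z\big(\tfrac\sigma2(1-J^2)-a\big)+(sH_\xi+\xi)\rho_\perp\Big]\\&+\sqrt m\,(\lambda H_\xi+d)\,a+\Gamma+\dot H-b-c+O(\tau L^3),\end{aligned}\tag{3.2}$$
*where*
$$\begin{aligned}\Gamma:={}&H_z\big(\tfrac z2-\tfrac{\xi h}\sigma-zJ^2\big)-H_\xi(\chi\xi+zJk)+\tfrac12\big(H_{zz}J^2+2H_{z\xi}Jk+H_{\xi\xi}k^2\big)\\&+\tfrac12H(1-J^2)+\tfrac12\xi^2h^2+z\xi Jh+\tfrac\sigma6(z^2-1)(J^3-3J).\end{aligned}$$
*Moreover, for $H=H^*:=d^2/(2\lambda)+\mu z^2$,*
$$\lambda H_\xi+d=0\quad\text{and}\quad\mathsf E_P\Gamma=c_0-Dd^2 .\tag{3.3}$$

*Proof.* By (3.1),
$$z'-z=\tau J+\tau^2(z/2-\xi h/\sigma)+O(\tau^3L^2).$$
So the increment of $N:=(T+H)/\sigma$ is $\Delta=J+\tau\Delta_1+\tau^2\Delta_2+O(\tau^3L^3)$, where
$$\sigma\Delta_1=H_zJ+H_\xi k-\xi h,$$
$$\sigma\Delta_2=H_z\big(\tfrac z2-\tfrac{\xi h}\sigma\big)-H_\xi\chi\xi+\tfrac12\big(H_{zz}J^2+2H_{z\xi}Jk+H_{\xi\xi}k^2\big)+\tfrac12\xi^2h^2+\dot H-b-c .$$
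The function $f(m,N):=\Phi(N/\sqrt m)$ satisfies $f_m=\frac12f_{NN}$. Since $\tau L\to0$, within a bounded distance of $(m,N)$ one has $\partial_N^jf=O(\tau^jL^{j-1}\varphi(\hat z))$ for each $j\ge1$. Taylor's formula gives
$$\Phi(\hat z')-\Phi(\hat z)=\tau\varphi(\hat z)\Big[\Delta+\tfrac{\tau\hat z}2(1-\Delta^2)+\tfrac{\tau^2}6(\hat z^2-1)(\Delta^3-3\Delta)+O(\tau^3L^3)\Big].$$
Substituting the expressions for $\Delta$, $\hat z$, $h$ and $k$ yields (3.2).

Averaging the definition of $\Gamma$, one finds
$$\mathsf E_P\Gamma=\mathcal AH+\tfrac12(\alpha^2+r)\xi^2+(\langle a,\rho\rangle-r)z\xi+\tfrac\sigma6(z^2-1)\mathsf E_PJ^3,$$
where
$$\mathcal AH:=-\tfrac z2H_z-(\chi\xi+\langle k,\rho\rangle z)H_\xi+\tfrac12\big(H_{zz}+2\langle k,\rho\rangle H_{z\xi}+\|k\|^2H_{\xi\xi}\big).$$
In particular,
$$\mathcal Az^2=1-z^2,\qquad\mathcal Ad^2=\vartheta-d^2+2d\big(\langle k,h\rangle\xi+\langle k,\rho\rangle z\big).\tag{3.4}$$
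Now (3.3) follows on inserting $\langle k,h\rangle=\lambda\alpha^2-sr$, $\langle k,\rho\rangle=\lambda\langle a,\rho\rangle+sr$ and $\xi=z-d$. □

A cruder bound suffices for the last few channel uses. Its two halves follow the arguments of Arimoto [3] and Haroutunian [6]. Let $R^\circ_m$ be the average of the laws $\tilde Q^{\otimes m}$ over all empirical distributions $\tilde Q$ of $m$ output letters.

**Lemma 3.3.** *There is a constant $K_0$ such that, for large $m$, all strategies and $|z|\le2m^{2/5}$,*
$$\mathsf P\big(I_m(R_m^\circ)>-\sigma z\sqrt m\big)\le\Phi\big(z+K_0(1+z^2/\sqrt m)\big).$$

*Proof.* Denote the probability by $\pi(z)$, and let $\eta:=1+z^2/\sqrt m$. The function $\pi$ is nondecreasing, and $\frac13e^{-(t+1)^2/2}\le\Phi(-t)\le e^{-t^2/2}$ for $t\ge0$. So it is enough to show, for $|z|$ above a constant, that
$$\pi(z)\le e^{-z^2/2+O(|z|\eta)}\ \ \text{if }z<0,\qquad1-\pi(z)\ge e^{-z^2/2-O(z\eta)}\ \ \text{if }z>0 .\tag{3.5}$$
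For every law $\tilde Q$ one has $R_m^\circ\ge(m+1)^{-|\mathcal Y|}\tilde Q^{\otimes m}$. Taking $\tilde Q=(1+\beta a)Q$ gives, for all small $|\beta|$,
$$I_m(R_m^\circ)/\sigma\le\sum_t\big(J_t-\beta a(Y_t)/\sigma\big)+O(\beta^2m+\ln m).\tag{3.6}$$
Recall that $\mathsf E_xJ=0$ and $\mathsf E_xJ^2=1-2\mathsf E_xa/\sigma$ on $\mathcal X_*$, while $\mathsf E_xJ<0$ off $\mathcal X_*$.

**Case 1:** $z<0$. Let $\theta:=|z|/\sqrt m$ and $\beta:=-\theta$. For every $x$,
$$\ln\mathsf E_xe^{\theta(J+\theta a/\sigma)}\le\theta^2/2+O(\theta^3).$$
Markov's inequality and (3.6) give the first bound in (3.5).

**Case 2:** $z>0$. Let $\theta:=(z+K\eta)/\sqrt m$ with a large constant $K$, and assume $z\ge2K$. Then $\theta\sqrt m\le2z$ for large $m$. Define $\mathsf P'$ as follows. The channel proportional to $W(y|x)e^{-\theta J(x,y)}$ is used as long as the sum of $V_{X_t}/V$ over the earlier steps is less than $m$. Afterwards $W$ is used.

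At a tilted step with input $x$:

- $J$ has mean $\mathsf E_xJ-\theta V_x/V+O(\theta^2)$;
- $a$ has mean $\mathsf E_xa+O(\theta)$;
- the increment of $\ln(d\mathsf P'/d\mathsf P)$ is $O(\theta)$ and has mean $\theta^2V_x/(2V)+O(\theta^3)$.

By Chebyshev's inequality, with $\mathsf P'$-probability at least $\frac12$ the three corresponding sums differ from their compensators by $O(\sqrt m)$, $O(\sqrt m)$ and $O(\theta\sqrt m)$. On this event apply (3.6), with $\beta=0$ if the tilting was switched off and $\beta=2\theta$ if it was not. Either way,
$$I_m(R_m^\circ)/\sigma\le-\theta m+O(\theta^2m+\sqrt m)\le-z\sqrt m$$
if $K$ is large enough. Therefore
$$1-\pi(z)\ge\tfrac12\exp\big(-\theta^2m/2-O(\theta^3m+\theta\sqrt m)\big),$$
which gives the second bound in (3.5). □

*Proof of Theorem 2.1.* Fix $\lambda,s$ with $D>0$, fix $\delta>0$, and let $c:=c_0+3\delta$. By Lemma 3.1(i), it suffices to prove (2.2) for large $n$ with $c\ln n+o(\ln n)$ in place of $c\ln n$. Positive constants $K_1,A,\theta$ and an integer $\ell$ will be chosen in this order.

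**Step 1: the law $R_n$.** Take $m_1=(\ln n)^{3/2}+O(1)$ so that the first $n-m_1$ uses split into blocks of length $\ell$. Start with $\xi=0$ and update $\xi$ by (3.1). At the end of each block, replace $\xi$ by the nearest point of $[-2m^{2/5},2m^{2/5}]$.

Let $e_y:=\mathbf I\{\cdot=y\}/Q(y)-1$. Then $\langle e_y,f\rangle=f(y)$ for $f\in\mathcal H$, and $\mathsf E_xe_Y=w_x$. At each step put
$$b:=\theta(1+\xi_0^2)\sum e_{Y_t},$$
where $\xi_0$ is the value of $\xi$ at the start of the current block and the sum is over the earlier steps of that block.

Under $R_n$, the next output has conditional law $(1+\tau\xi h+\tau^2b)Q$ while $m>m_1$. The last $m_1$ outputs have law $R^\circ_{m_1}$. This defines a law on $\mathcal Y^n$, since $\xi$ and $b$ depend only on the outputs.

Let $T$ follow (3.1), starting from
$$T_n:=-t+c\sum_{m=m_1+1}^n\frac1m+(K_0+1)\sigma\sqrt{m_1}=-t+c\ln n+o(\ln n).$$
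Then $I_n(R_n)>t$ exactly when the last $m_1$ uses satisfy
$$I_{m_1}(R^\circ_{m_1})>-\sigma(z-K_0-1)\sqrt{m_1},\tag{3.7}$$
with $z$ taken at time $m_1$.

**Step 2: the moment function.** Let $H_m:=H^*+\psi(z)+\tau G(z,\xi)$, where
$$\psi(z):=\delta z^2+K_1\int_0^z\frac{v^3\,dv}{A^2+v^2},\qquad G:=-\frac{(\psi+2z\psi'-\psi'')\xi-\psi'\xi^2/2}{\lambda\sigma}.$$
Lemma 3.2 applies. Let $x\in\mathcal X_*$. The first line of the right side of (3.2) has $\mathsf E_x$-mean zero, by (2.3). The contribution of $\psi$ to $\mathsf E_x\Gamma$ is
$$\tfrac12(\psi''-z\psi')+(\psi+2z\psi'-\psi''-\xi\psi')\,\mathsf E_xa/\sigma .$$
Its second term is cancelled by $\sqrt m(\lambda H_\xi+d)\mathsf E_xa=\lambda G_\xi\mathsf E_xa$. The other contributions of $\tau G$ are $O(\tau L^3)=o(L^2)$. So the $\mathsf E_x$-mean of (3.2) is
$$q_x(z,\xi)+\tfrac12(\psi''-z\psi')-c-\mathsf E_xb+o(L^2).\tag{3.8}$$
Here the $q_x$ are quadratic polynomials depending only on $W,\lambda,s$, and $\sum_xP(x)q_x=c_0-Dd^2$ by (3.3). For $x\notin\mathcal X_*$ the mean of (3.2) is $\sigma m(\mathsf E_xJ+o(1))$, which is negative and of order $m$.

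For $A\ge3$ and $A^2\ge2K_1/\delta$,
$$\tfrac12(\psi''-z\psi')\le\delta(1-z^2)+\frac{K_1}2\,\frac{3z^2-z^4}{A^2+z^2}\le2\delta-\delta z^2-\frac{K_1}6z^2\,\mathbf I\{|z|>A\}.$$
Hence, for some $\delta_1=\delta_1(\delta,D)>0$,
$$c_0-Dd^2+\tfrac12(\psi''-z\psi')-c\le-\delta_1(1+z^2+\xi^2)-\frac{K_1}6z^2\,\mathbf I\{|z|>A\}.\tag{3.9}$$

**Step 3: one block.** Condition on the past at the start of a block, and suppose that $|z|\le m^{2/5}$ there. We show that the mean of $\Phi(\hat z)$ does not increase over the block.

Within the block, $z$ and $\xi$ change by $O(\tau)$, and $\varphi(\hat z)m^{-3/2}$ changes by a factor $1+o(1)$. So in summing (3.8) we may freeze these quantities at their initial values, at a cost of $o(L^2)$.

Let $n_x$ be the expected number of uses of $x$ in the block, and put
$$\bar n:=\sum_{x\notin\mathcal X_*}n_x,\qquad\omega:=\frac1\ell\Big\|\sum_xn_xw_x\Big\|\le\max_x\|w_x\| .$$
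By the linear independence of the rows, $|n_x-\ell P(x)|$ is at most a constant, depending only on $W$, times $\ell\omega+\bar n$ for $x\in\mathcal X_*$. Thus
$$\sum_{x\in\mathcal X_*}n_xq_x\le\ell(c_0-Dd^2)+K_2(\ell\omega+\bar n)(1+z^2+\xi^2),$$
where $K_2$ depends only on $W,\lambda,s$. By Jensen's inequality, with sums over the block,
$$\mathsf E\sum_tb(Y_t)=\frac\theta2(1+\xi^2)\,\mathsf E\Big(\Big\|\sum_te_{Y_t}\Big\|^2-\sum_t\|e_{Y_t}\|^2\Big)\ge\frac{\theta\ell}2(1+\xi^2)(\ell\omega^2-K_3),$$
where $K_3:=\max_y\|e_y\|^2$. All terms of size $O(L^2\bar n)$ are absorbed by the negative contribution, of order $m\bar n$, of the letters outside $\mathcal X_*$.

Choose
$$K_1:=6K_2\max_x\|w_x\|+4(2\sigma K_0+|\mu|+1),$$
and then $A$ as in Step 2. By (3.9), the expected increment of $\Phi(\hat z)$, divided by $\ell\varphi(\hat z)/(\sigma m^{3/2})$, is at most
$$-\delta_1(1+z^2+\xi^2)+(1+\xi^2)\Big[K_2(1+A^2)\omega-\frac{\theta\ell\omega^2}2+\frac{\theta K_3}2\Big]+o(L^2).$$
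Take $\theta$ small and then $\ell$ large, so that the bracket is at most $\delta_1/2$ for all $\omega$. The whole expression is then negative for large $m$.

The truncation of $\xi$ at the end of the block does not increase $H$. Indeed, $H_\xi=(\xi-z)/\lambda+O(\tau L^2)$ has the sign of $\xi$ on the range concerned.

**Step 4: telescoping.** At the ends of blocks, let $F_m:=\Phi(\hat z)$ if $|z|\le m^{2/5}$ and $F_m:=\mathbf I\{z>0\}$ otherwise. For $\frac12m^{2/5}\le|z|\le2m^{2/5}$ one has $\hat z=z+O(m^{3/10})$, so the two expressions differ by at most $\exp(-m^{4/5}/10)$. The sum of these errors over $m\ge m_1$ is $o(1/n)$. Since $T$ has bounded increments, Step 3 gives
$$\mathsf EF_{m_1}\le F_n+o(1/n).$$

The integral in $\psi$ is at least $(z^2-A^2)/4$. By the choice of $K_1$, it follows that $H_{m_1}\ge2\sigma K_0z^2-O(1)$ for $|z|\le m_1^{2/5}$. For such $z$, Lemma 3.3 shows that the conditional probability of (3.7) is at most $\Phi(\hat z)$. For $z<-m_1^{2/5}$ this probability is $o(1/n)$, by the same lemma and monotonicity. Therefore
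$$\mathsf P(I_n(R_n)>t)\le F_n+o(1/n).$$
Finally, at time $n$ one has $\xi=0$ and $\hat z=z+O((1+z^2)/\sqrt n)$ for $|z|\le n^{2/5}$. So $F_n\le\Phi(T_n/(\sigma\sqrt n))+O(n^{-1/2})$, uniformly in $t$. □

*Proof of Theorem 2.2.* Consider a feedback code with $M$ equiprobable messages and error probability at most $\varepsilon$. Each output sequence is decoded to one message, so
$$\mathsf P\big(\text{correct decoding},\ I_n(R_n)\le t\big)\le e^{nC+t}/M .$$
Take $t=\ln M-nC-\frac12\ln n$. By (2.2),
$$1-\varepsilon\le\Phi\Big(\frac{c\ln n-t}{\sigma\sqrt n}\Big)+\frac{K+1}{\sqrt n}.$$
Inverting $\Phi$ and letting $c\downarrow\kappa-\frac12$ gives the upper bound.

If $\alpha=0$, then $\kappa=\frac12$ and the lower bound follows from (1.1). Let $\alpha>0$. Fix parameters with $\|k\|^2=s\in(0,1)$ and a small $\delta>0$. Put
$$p:=1-s,\qquad c:=c_0-pD-\delta,\qquad z_0:=\Phi^{-1}(1-\varepsilon),$$
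$$m_1:=\lceil n^\delta\rceil,\qquad m_2:=n-\lceil n/\ln^3n\rceil,\qquad\nu:=\sum_{m=m_1+1}^{m_2}\frac1m=(1-\delta)\ln n+O(1).$$
By Lemma 3.1(ii), it suffices to construct, for large $n$, a random feedback code with error probability below $\varepsilon$ and
$$M:=\Big\lfloor\exp\big(nC-\sigma z_0\sqrt n+(\tfrac12-2\delta)\ln n+c\nu\big)\Big\rfloor$$
messages. Some realization of its randomness is then a deterministic code with the same property.

**Step 1: the code.** Define
$$u(z,\xi):=z\rho+\xi h+\frac{z-\xi}p\,(k-\rho).$$
Its component orthogonal to $\mathcal U$ vanishes. Hence there is a function $\hat u(x;z,\xi)$ on $\mathcal X_*$, linear in $(z,\xi)$ and of $P$-mean zero, with $\mathsf E_P(\hat u(X)\,|\,Y)=u$.

Each message generates its own input letters, using independent randomness and the common outputs. It also keeps a score $S_m$. The score starts at $S_n:=\sigma z_0\sqrt n+U$, with $U$ uniform on $[-\frac12,\frac12]$, and increases by $\sigma J(x,y)\in[-\infty,\infty)$ at each use. As in [10], the purpose of $U$ is to produce a density.

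From time $m_2$ on, two statistics of the outputs are computed, both starting at $0$. One is $\xi$, given by (3.1). The other is $\Lambda$, with increments $\ln(1+\tau\xi h(y))$.

Put $z:=\tau S_m/\sigma$. A message is *stopped* at the first time $m\in[m_1,m_2]$ at which
$$|z|>\ln n,\quad\text{or}\quad|\xi|>\ln^2n,\quad\text{or}\quad|\Lambda|>\ln^6n .$$
It is also stopped at time $m_2$ if $|z-z_0|>1$ there. For $m_1<m\le m_2$, an unstopped message draws its letter from $P(x)(1+\tau\hat u(x;z,\xi))$. In all other cases the letter is drawn from $P$. The decoder selects the message with the largest final score $S_0$, and ties count as errors.

Below, all variables refer to the transmitted message. Put $N:=\ln^7n$ and
$$\Omega_1:=\{\text{the message is never stopped}\},\qquad\Omega_2:=\{|S_0|\le N\}.$$
Call an event *negligible* if its probability is $o(1/n)$.

**Step 2: negligible events.** By Hoeffding's inequality, stopping at time $m_2$ is negligible. Until stopping, the output has conditional law $(1+\tau u)Q$. So $d=z-\xi$ obeys
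$$d'=\Big(1-\frac\vartheta{2pm}\Big)d+\frac{\zeta}{\sqrt m}+O\Big(\frac{\ln n}m\Big),$$
with bounded martingale differences $\zeta$. In the solution at time $m$, the term from time $j>m$ has weight $O((m/j)^{\vartheta/(2p)})$. By Azuma's inequality, off a negligible event, $d=O(\ln n)$ and $\Lambda=O(\ln^5n)$ up to the stopping time.

Thus, apart from a negligible event, stopping occurs only through $|z|>\ln n$. Hoeffding's inequality then shows that, off a negligible event, $S_0$ has the sign of this $z$ and $|S_0|>N$. In particular, $\Omega_2\setminus\Omega_1$ is negligible.

For an output sequence $\mathbf y$ and an event $E$, let
$$\gamma(\mathbf y,E):=\mathsf P(\mathbf Y=\mathbf y,\,E)/Q^{\otimes n}(\mathbf y).$$
Write $\gamma(\mathbf y)$ when $E$ is the sure event. By (B), there is a letter $y^\circ$ given which $J$ is nondegenerate. Let $\ell:=\lfloor m_1^{1/4}\rfloor$. Call $\mathbf y$ *regular* if

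- $\gamma(\mathbf y)\le\exp(\ln^6n)$;
- $y^\circ$ has frequency at least $Q(y^\circ)/2$ among the first $n-m_2$ outputs;
- in every stretch of $\ell$ consecutive outputs, each $y$ has frequency within $\ell^{-1/3}$ of $Q(y)$.

Irregularity of $\mathbf Y$ is negligible. For the last two conditions, use Azuma's inequality. For the first, Jensen's inequality bounds $\mathsf E\gamma(\mathbf Y)$ by the second moment of $\prod(1+\tau\hat u)$ under i.i.d. inputs. That moment is $\exp(O(\ln^5n))$, so Markov's inequality applies.

**Step 3: a density bound.** We show that, for regular $\mathbf y$,
$$\gamma(\mathbf y,\Omega_1\cap\Omega_2)\le(\ln n)^{O(1)}\,n^{-1/2}\exp\Big(\Lambda+\frac{\xi^2}{2s}\Big),\tag{3.10}$$
where $\Lambda$ and $\xi$ are taken at time $m_1$.

Let $f_m$ be the density of $S_m$ on the event that the message is still unstopped and the outputs so far agree with $\mathbf y$, divided by the $Q$-probability of those outputs. Because of $U$, a value of $f_{m_2}$ is at most the conditional probability that a sum of independent r.v.'s falls in a given unit interval. The Berry–Esseen inequality for the summands with $y_t=y^\circ$ gives $f_{m_2}=O((n-m_2)^{-1/2})$.

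Let $P(x|y):=P(x)W(y|x)/Q(y)$. For $m_1<m\le m_2$, with $y$ the current output and $z=\tau S/\sigma$,
$$f_{m-1}(S)\le\sum_xP(x|y)\big(1+\tau\hat u(x;z-\tau J,\xi)\big)f_m(S-\sigma J).\tag{3.11}$$
We compare $f_m$ with $e^\Lambda g$, where
$$g(z,\xi):=\exp\Big(\frac{z^2}2-\frac{d^2}{2p}\Big)\le\exp\frac{\xi^2}{2s}.$$
Up to errors $O(\tau^3L^3g)$,
$$\sum_xP(x|y)\big(1+\tau\hat u(x;z-\tau J,\xi)\big)g(z-\tau J,\xi)=g+\tau(ug-\rho g_z)+\tau^2A_1,$$
$$(1+\tau\xi h)\,g\Big(z\sqrt{\tfrac m{m-1}},\,\xi'\Big)=g+\tau(\xi hg+kg_\xi)+\tau^2A_2,$$
where
$$A_1=\mathsf E_P\big(\tfrac12J^2g_{zz}-J\hat ug_z-J\hat u_zg\,\big|\,Y=y\big),$$
$$A_2=\tfrac z2g_z+(hk-\chi)\xi g_\xi+\tfrac12k^2g_{\xi\xi}.$$
Since $g_z=(z-d/p)g$ and $g_\xi=(d/p)g$, the first-order terms agree for every $y$, by the definition of $u$.

Since $\mathsf E_xJ=0$ on $\mathcal X_*$ and $\|k\|^2=s$, the $Q$-means of $A_1$ and $A_2$ are $\frac12g_{zz}$ and $\frac12(zg_z-\xi g_\xi+sg_{\xi\xi})$. Both equal $\frac g2\big((z-d/p)^2-s/p\big)$. Hence $\Xi:=(A_1-A_2)/g$ is a quadratic polynomial in $(z,\xi)$ whose coefficients, as functions of $y$, lie in $\mathcal H$.

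By (3.11), the ratio $\tilde f_m:=f_m/(e^\Lambda g)$ satisfies
$$\tilde f_{m-1}(S)\le\exp\big(\Xi/m+O(m^{-3/2}\ln^6n)\big)\max_{x\colon P(x|y)>0}\tilde f_m\big(S-\sigma J(x,y)\big).$$
Start at a point where $\tilde f_{m_1}>0$ and follow the maximizing letters back to time $m_2$. Along this path $L=O(\ln^2n)$, and $z,\xi$ change by $O(\tau)$ per step. Cut the path into stretches of length $\ell$. By regularity,
$$\sum\Xi/m=O(\ell^{-1/3}\ln^5n)=o(1).$$
At time $m_2$ the path has $|z-z_0|\le1$ and $\xi=0$, so $g$ is bounded below there. Thus
$$f_{m_1}\le(\ln n)^{O(1)}n^{-1/2}\exp\big(\Lambda+\xi^2/(2s)\big).$$
The remaining steps only average translates of the density, so the same bound holds for $f_0$. Integrating over $[-N,N]$ gives (3.10).

**Step 4: the competing messages.** This is the random-coding union bound of [12], adapted to feedback. Given $\mathbf Y=\mathbf y$, multiply the law of a competitor's path by $\prod_tW(y_t|x_t)$. The result is the law of the transmitted path restricted to $\{\mathbf Y=\mathbf y\}$. Also,
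$$\prod_tW(y_t|x_t)\ge Q^{\otimes n}(\mathbf y)\exp\big(S_0+nC-\sigma z_0\sqrt n-1\big).$$
Suppose $S_0\ge-N$, and split the competitors according to whether their score exceeds $N$. The conditional error probability, given the transmitted path, is then at most
$$e^{1+c\nu}n^{1/2-2\delta}\Big[e^{-N}\gamma(\mathbf Y)+e^{-S_0}\gamma(\mathbf Y,\Omega_2)\,\mathbf I\{S_0\le N\}\Big].\tag{3.12}$$
The first term is $o(1/n)$ for regular $\mathbf Y$. For the second, summation over $\mathbf y$ gives
$$\mathsf P\big(\Omega_1\cap\Omega_2,\ \gamma(\mathbf Y,\Omega_2\setminus\Omega_1)>\gamma(\mathbf Y,\Omega_1\cap\Omega_2)\big)\le\mathsf P(\Omega_2\setminus\Omega_1).$$
So on $\Omega_2$, off a negligible event, $\gamma(\mathbf Y,\Omega_2)$ is at most twice the bound (3.10).

On $\Omega_1$ put
$$\Theta:=S_0-\Lambda-\frac{\xi^2}{2s}-c\nu,$$
with $\Lambda$ and $\xi$ taken at time $m_1$. Note that $\Theta\ge-\delta\ln n$ implies $S_0\ge-N$. By (3.12), off a negligible event the conditional error probability is

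- $o(1/n)$ on $\{S_0>N\}$;
- at most $e^{-\Theta-\delta\ln n}+o(1/n)$ on $\Omega_1$.

Let $E_t:=\{S_0>N\}\cup(\Omega_1\cap\{\Theta\ge t\})$. It follows that
$$\mathsf P(\text{correct decoding})\ge\int_0^{\ln n}e^{-t}\,\mathsf P(E_{t-\delta\ln n})\,dt-o(1/n).\tag{3.13}$$

**Step 5: the reverse tail comparison.** We show that
$$\mathsf P(E_t)\ge\Phi\Big(z_0-\frac t{\sigma\sqrt n}\Big)-O(n^{-1/2})\quad\text{uniformly in }|t|\le\ln n .\tag{3.14}$$
Let $T$ start at $S_{m_2}-t$ and follow (3.1) with $b=0$. From here on, $z:=\tau T/\sigma$ as in Lemma 3.2. Until stopping, this differs from the value used by the code by $O(\tau\ln^6n)$. Since $m\ge n^\delta$, the difference contributes only $o(1)$ below.

Take $H=H^*+\tilde H$. By (2.3) and (3.3), the conditional mean of (3.2) before stopping is
$$c_0-Dd^2+\mathcal B\tilde H+\dot H-c+o(1),\qquad\text{where }\ \mathcal B\tilde H:=\mathcal A\tilde H+\langle k,u\rangle\tilde H_\xi .\tag{3.15}$$
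Here we used $\lambda\langle a,u\rangle=\langle k,u\rangle$, which holds because $u\in\mathcal U$. By (3.4),
$$\mathcal Bz^2=1-z^2,\qquad\mathcal Bd^2=\vartheta(1-d^2/p).$$
Let $\eta:=\min(1,\vartheta/p)$ and, for positive constants $K_4,K_5$,
$$\tilde H_m:=-\frac{pD}\vartheta d^2-K_4\Big(\frac{m_1}m\Big)^\eta\Big(z^2+d^2-\frac{1+\vartheta}\eta\Big)-K_5 .$$
Then (3.15) equals
$$\delta+K_4(m_1/m)^\eta\big[(1-\eta)z^2+(\vartheta/p-\eta)d^2\big]+o(1),$$
which is positive for large $n$. So $\Phi(\hat z)$, run until the message is stopped or time $m_1$ is reached, is a submartingale.

Consider its terminal value. If the message is stopped, then by Step 2, off a negligible event, $\Phi(\hat z)\le\mathbf I\{S_0>N\}+o(1/n)$.

On $\Omega_1$ we use Cramér's theorem [9, Ch. VIII]. For a standardized sum of $m$ bounded i.i.d. r.v.'s, each of the two tails at level $w\in[0,m^{1/6}]$ equals $\Phi(-w)\big(1+O((1+w^3)/\sqrt m)\big)$. The event $\{\Theta\ge t\}$ says that the last $m_1$ terms $\sigma J$ add up to at least $\xi^2/(2s)-T$. Its conditional probability at time $m_1$ is therefore at least
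$$\Phi\Big(z-\frac{K_6(1+z^2+d^2)}{\sigma\sqrt{m_1}}\Big),$$
where $K_6$ does not depend on $K_4,K_5$. Choose $K_4$ and then $K_5$ so large that $H_{m_1}\le-K_6(1+z^2+d^2)$. The conditional probability is then at least $\Phi(\hat z)$.

At time $m_2$ one has $H=O(1)$ off a negligible event. Optional stopping now gives
$$\mathsf P(E_t)\ge\mathsf E\,\Phi\Big(\frac{S_{m_2}-t}{\sigma\sqrt{m_2}}\Big)-O(n^{-1/2}).$$
Drop $U$, and replace the first $n-m_2$ summands by normal ones, one at a time. This changes the expectation by $O(n^{-1/2})$ and proves (3.14).

By (3.13) and (3.14),
$$\mathsf P(\text{correct decoding})\ge1-\varepsilon+\frac{\delta\,\varphi(z_0)\ln n-O(1)}{\sigma\sqrt n}>1-\varepsilon$$
for large $n$. □

*Proof of Corollary 2.3.* The formula follows from Theorems 1.1 and 2.2. By the definition of $a$, $V_x$ is constant on $\mathcal X_*$ iff $\alpha=0$, and then $\kappa=\frac12$. If $\alpha>0$, the inequality $\kappa>\frac12$ is clear when $r=0$ and in the second case of (2.1). In the remaining case, $\alpha+\sqrt{1-r}\ge1/\sqrt{1-r}>1$. □

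*Proof of Proposition 2.6.* The matrix $B$ is the Gram matrix of the functions $W(\cdot|x)/Q$, $x\in\mathcal X_*$. These form a basis of the orthogonal sum of $\mathcal U$ and the constants. So the projection of $f\in\mathcal H$ onto $\mathcal U$ has squared norm $\bar f^{\mathsf T}B^{-1}\bar f$, where $\bar f_x:=\mathsf E_xf(Y)$. Apply this to $f=a$ and $f=\rho$. If $|\mathcal X_*|=|\mathcal Y|$, then $\mathcal U=\mathcal H$, and so $r=0$. □
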